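\documentclass[11pt]{article}
\usepackage[english]{babel}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\var}{var}
\newcommand{\D}{\mathcal D}
\newcommand{\Q}{\mathcal Q}
\newcommand{\U}{\mathcal U}
\newcommand{\B}{\mathcal B}
\newcommand{\M}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\ee}{\mathbf e}

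\begin{document}
\title{All diagonal automorphisms of the $2$-adic ring $C^*$-algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all automorphisms of the $2$-adic ring $C^*$-algebra $\Q_2$ that fix the diagonal $\D_2$ pointwise, and hence all diagonal automorphisms of $\cO_2$ that extend to $\Q_2$. No localization or regularity is assumed. These automorphisms are given by a closed formula in an arbitrary self-adjoint element of $\D_2$, and their group is the quotient of the self-adjoint part of $\D_2$ by an explicit discrete subgroup. We also determine which of them are inner. Modulo the closure of the localized automorphisms, the group is the space of continuous affine functions, up to constants, on the simplex of invariant measures of the doubling map. The description is proved for the $C^*$-algebra of every integer dilation matrix.
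\end{abstract}

\section{Introduction}
One of the first facts known about automorphisms of the Cuntz algebra $\cO_2$ is that those fixing the diagonal $\D_2$ pointwise are freely parametrized by the unitaries $d\in\D_2$, through $\lambda_d(S_i)=dS_i$ \cite{Cuntz}. The $2$-adic ring $C^*$-algebra $\Q_2$ \cite{LL,ACR1} is obtained from $\cO_2$ by adjoining a unitary $U$ that implements the odometer, and it has the same diagonal. Aiello, Conti and Rossi \cite{ACR2} posed the problem of describing the corresponding group $\Aut_{\D_2}(\Q_2)$, and showed that this is the same as deciding which $\lambda_d$ extend to $\Q_2$. Their main theorem solves the problem for localized $d$: the extendible automorphisms are then the products of a gauge automorphism and a localized inner one. They asked whether products of gauge and inner automorphisms exhaust the group in general. Oyetunbi and Yang \cite{OY} have recently shown that they do not. They construct an extendible $\lambda_d$ that fixes $S_2$ and lies outside the group generated by the inner, gauge and flip-flop automorphisms. To our knowledge, the group itself has remained undetermined.

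In this paper we compute it. The automorphisms of $\Q_2$ fixing $\D_2$ pointwise are exactly the maps
\[
\alpha_w(S_2)=e^{2\pi i w}S_2,\qquad
\alpha_w(U)=U\exp\Big(2\pi i\sum_{k=0}^\infty 2^{-k}\varphi^k(U^*wU-w)\Big),
\]
where $\varphi$ is the canonical endomorphism and $w$ is an \emph{arbitrary} self-adjoint element of $\D_2$. The reason is that, after passing to logarithms, the equations of \cite{ACR2} can be solved by means of the averaging operator $Pw=\frac12(\varphi(w)+U^*\varphi(w)U)$, which halves differences along the odometer. The same operator tells when $\alpha_w$ is trivial, inner or localized (Theorem \ref{main} and Corollary \ref{Q2}), and the theorem of \cite{ACR2} is the localized case. The method applies to the algebra $\Q_A$ of any integer dilation matrix $A$, in particular to all $n$-adic ring $C^*$-algebras, and we work in this generality. The one new feature is a finite group of connected components, of order $|\det(A-1)|$.

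We then measure how much of the group the localized automorphisms miss. The quotient by their closure is an infinite-dimensional Banach space, which we identify in terms of the invariant measures of $A$ on the torus (Theorem \ref{outer}). For H\"older automorphisms we obtain a factorization of the same shape as that of \cite{ACR2}, with the gauge parameter replaced by a function on the torus (Theorem \ref{holder}). This factorization is an explicit, circle-valued form of Nekrashevych's duality for H\"older cocycles on hyperbolic groupoids \cite{Nek}. The last section returns to $\Q_2$. There we find all diagonal automorphisms fixing $S_2$, settle the cases left open in the final section of \cite{ACR2}, and compute the norm closure of the set of extendible unitaries.

\section{Preliminaries and notation}
Let $\Gamma=\Z^r$, with standard basis $b_1,\dots,b_r$. Let $A\in M_r(\Z)$ be a \emph{dilation matrix}, which means that all its eigenvalues have modulus greater than $1$. We fix a norm $|\cdot|$ on $\R^r$ and $\rho<1$ such that $|A^{-1}t|\le\rho|t|$. Lipschitz constants $\Lip(\cdot)$, on $\Gamma$ or on $\R^r$, refer to this norm. We write $\ee(s)=e^{2\pi is}$.

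The algebra $\Q_A$ is the universal $C^*$-algebra generated by a unitary representation $(U_m)_{m\in\Gamma}$ and an isometry $S$ such that
\[
SU_m=U_{Am}S,\qquad \sum_{j\in\Gamma/A\Gamma}U_jSS^*U_j^*=1 .
\]
It is the closed span of the monomials $U_aS^kS^{*l}U_b$, and it is simple. See \cite{EHR,LRR}, where it is indexed by the transpose of $A$. We may therefore identify it with its canonical representation on $\ell_2(\Gamma)$, given by $U_me_x=e_{x+m}$ and $Se_x=e_{Ax}$. The gauge automorphism $\gamma_z$, $z\in\T$, fixes every $U_m$ and sends $S$ to $zS$.

The group $\Gamma$ is dense in the Cantor group $X=\varprojlim\Gamma/A^k\Gamma$. We call a function on $\Gamma$ \emph{continuous} if it extends continuously to $X$, and \emph{periodic} if it is invariant under some $A^k\Gamma$. A function $f$ is continuous if and only if each $x\mapsto f(j+Ax)$ is. A continuous function with values in a discrete set is periodic. A continuous $\T$-valued function is of the form $\ee(u)$ with $u$ real and continuous, and $u$ can be taken periodic if the function is. Bounded functions on $\Gamma$ act as diagonal operators. In this way the \emph{diagonal} $\D_A$, generated by the projections $U_mS^kS^{*k}U_m^*$, becomes $C(X)$.

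The diagonal is known to be maximal abelian, and we recall why. An element of $\Q_A$ commuting with $\D_A$ is a diagonal operator, because $\D_A$ separates the points of $\Gamma$. The diagonal part of $U_aS^kS^{*l}U_b$ lies in $\D_A$ if $k=l$. It has rank at most one if $k\ne l$, since $1-A^{k-l}$ is invertible. So our element lies in the closed algebra $\D_A+c_0(\Gamma)$. By simplicity $\Q_A$ contains no nonzero compact operator, and the element lies in $\D_A$.

We denote by $\Aut_{\D_A}(\Q_A)$ the group of \emph{diagonal automorphisms}, those fixing $\D_A$ pointwise. It is a Polish group under pointwise norm convergence. By maximality, its inner elements are the maps $\Ad(u)$ with $u\in\U(\D_A)$. The finite group
\[
K_A=\{\chi\in\widehat\Gamma:\chi\circ A=\chi\}
\]
has order $|\det(A-1)|$. It acts by diagonal automorphisms $\beta_\chi=\Ad(\chi)$, which satisfy $\beta_\chi(U_m)=\chi(m)U_m$ and $\beta_\chi(S)=S$.

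For $r=1$ and $A=2$ we obtain $\Q_2$, with $U=U_1$, $S_2=S$, $S_1=US_2$ and $\cO_2=C^*(S_1,S_2)$. Here $X=\Z_2$ and $K_A$ is trivial. The canonical endomorphism $\varphi(a)=S_1aS_1^*+S_2aS_2^*$ acts on $\D_2$ by $\varphi(f)=f\circ\sigma$, where $\sigma(x)=\lfloor x/2\rfloor$ is the shift of binary digits. As in \cite{ACR2}, a unitary $d\in\D_2$ is \emph{extendible} if $\lambda_d$ extends to an automorphism of $\Q_2$. The extension is then unique and sends $U$ to $\check dU$, with $\check d\in\U(\D_2)$.

\section{First structure results on $\Aut_{\D_A}(\Q_A)$}
In this section we reduce the problem to a linear one. The first step is a concrete form of the familiar correspondence between diagonal automorphisms and groupoid cocycles \cite{Ren}; compare also \cite[Section 4]{ACR2}. Call $H:\Gamma\to\T$ \emph{admissible} if the functions $H(\cdot+m)\overline H$, $m\in\Gamma$, and $(H\circ A)\overline H$ are continuous. Since
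\begin{equation}\label{AdH}
HU_mH^*=U_m\,H(\cdot+m)\overline H,\qquad HSH^*=S\,(H\circ A)\overline H,
\end{equation}
the map $\Ad(H)$ is then a diagonal automorphism, with inverse $\Ad(\overline H)$.

\begin{lemma}\label{impl}
Every $\alpha\in\Aut_{\D_A}(\Q_A)$ is of the form $\gamma_z\circ\Ad(H)$ for a unique $z\in\T$ and a unique admissible $H$ with $H(0)=1$. This correspondence is a group isomorphism.
\end{lemma}
\begin{proof}
For $d\in\D_A$ we have $dS=S(d\circ A)$, and hence $d\alpha(S)=\alpha(S)(d\circ A)$. Every element of $\D_A$ is of the form $d\circ A$, so $v=S^*\alpha(S)$ commutes with $\D_A$. As $\alpha(SS^*)=SS^*$, it follows that $v\in\U(\D_A)$ and $\alpha(S)=Sv$. In the same way $\alpha(U_m)=U_mv_m$ with $v_m\in\U(\D_A)$.

Put $H(m)=v_m(0)$ and $z=v(0)$. Apply $\alpha$ to the relations $U_mU_x=U_{x+m}$ and $SU_x=U_{Ax}S$, and evaluate on $e_0$. This gives
\[
v_m(x)H(x)=H(x+m),\qquad v(x)H(x)=zH(Ax).
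\]
So $H$ is admissible and $\alpha=\gamma_z\circ\Ad(H)$. Uniqueness and multiplicativity follow from \eqref{AdH}.
\end{proof}

We call $\alpha$ \emph{localized} if $S^*\alpha(S)$ and all $U_m^*\alpha(U_m)$ are periodic. For $\Q_2$ this agrees with the terminology of \cite{ACR2}, because $\check d$ is periodic whenever $d$ is \cite[Section 5]{ACR2}.

We now pass to logarithms. For $h:\Gamma\to\R$ put
\[
\partial_mh=h(\cdot+m)-h,\qquad \partial_Ah=h\circ A-h .
\]
The functions $\partial_mh$ are the \emph{differences} of $h$. We use the same word for their multiplicative analogues. Let $\cZ$ be the real vector space of pairs $(\tau,h)$, where $\tau\in\R$ and $h$ is a function, taken modulo constants, for which all $\partial_mh$ and $\partial_Ah$ are continuous. The function $h$ itself need not be continuous, or even bounded. We set
\[
\|(\tau,h)\|=\Lip(h)+\|\tau+\partial_Ah\|_\infty .
\]
Note that $|\tau|\le\|(\tau,h)\|$, and that $\Lip(h)$ is comparable to $\max_i\|\partial_{b_i}h\|_\infty$. By \eqref{AdH}, the formula
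\[
\Exp(\tau,h)=\gamma_{\ee(\tau)}\circ\Ad(\ee(h))
\]
defines a continuous homomorphism from $\cZ$ to $\Aut_{\D_A}(\Q_A)$.

\begin{lemma}\label{perdiff}
A real function on $\Gamma$ with periodic differences is of the form $\ell+p$, with $\ell$ a real linear form and $p$ real and periodic. If moreover $\partial_A(\ell+p)$ is bounded, then $\ell=0$. A $\T$-valued function with periodic differences is of the form $\ee(\ell+p)$.
\end{lemma}
\begin{proof}
Let $g$ be real, with all $\partial_{b_i}g$ invariant under $A^k\Gamma$. For $m\in A^k\Gamma$ we have $\partial_{b_i}\partial_mg=\partial_m\partial_{b_i}g=0$. So $\partial_mg$ is a constant $\ell(m)$, which is additive in $m$. Extend $\ell$ linearly to $\R^r$. Then $g-\ell$ is invariant under $A^k\Gamma$. If $\partial_Ag$ is bounded, so is $\ell\circ(A-1)$, and hence $\ell=0$. The $\T$-valued case is the same, since every character of the lattice $A^k\Gamma$ is of the form $\ee(\ell)$.
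\end{proof}

\begin{proposition}\label{lift}
The homomorphism $(\chi,\tau,h)\mapsto\beta_\chi\circ\Exp(\tau,h)$ maps $K_A\times\cZ$ onto $\Aut_{\D_A}(\Q_A)$. Its kernel consists of the triples $(1,\tau,h)$ with $\tau\in\Z$ and $h\in C(X,\Z)$ modulo constants.
\end{proposition}
\begin{proof}
Let $H$ be admissible. Choose continuous real functions $c_i$ with $H(\cdot+b_i)\overline H=\ee(c_i)$. The functions $\partial_{b_i}c_j-\partial_{b_j}c_i$ are continuous and integer-valued, so they are all invariant under some $A^k\Gamma$. Let $E$ denote averaging over the subgroup $A^kX$ with respect to its Haar measure. It fixes these functions and commutes with translations. Hence $c_i'=c_i-Ec_i$ satisfy $\partial_{b_i}c_j'=\partial_{b_j}c_i'$, and there is $h_1:\Gamma\to\R$ with $\partial_{b_i}h_1=c_i'$ for all $i$. The function $H\ee(-h_1)$ has periodic differences. By Lemma \ref{perdiff} we can therefore write $H=\ee(h_2)$, where $h_2$ has continuous differences.

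Next choose a continuous real $g$ with $(H\circ A)\overline H=\ee(g)$. The function $\partial_Ah_2-g$ is integer-valued. Its differences are continuous, hence periodic, so it equals $\ell+p$ as in Lemma \ref{perdiff}. Put $\ell'=\ell\circ(A-1)^{-1}$ and $h_3=h_2-\ell'$. Then $\partial_Ah_3=g+p$, so $(0,h_3)\in\cZ$. Moreover $H=\chi'\ee(h_3)$, where $\chi'=\ee(\ell')$ is a character.

The character $\chi'\circ(A-1)=\ee(\ell)=\ee(-p)$ is periodic, so it is trivial on some $A^n\Gamma$. Thus $\chi=\chi'\circ A^n$ belongs to $K_A$. Since $\chi\circ A^n=\chi=\chi'\circ A^n$, the character $\chi'\overline\chi$ is periodic. Write it as $\ee(p')$ with $p'$ periodic. Then $H=\chi\,\ee(h_3+p')$, and Lemma \ref{impl} gives surjectivity.

Suppose that $\beta_\chi\circ\Exp(\tau,h)$ is the identity, and normalize $h(0)=0$. By Lemma \ref{impl}, $\tau\in\Z$ and $\chi\,\ee(h)=1$. Each $\partial_mh$ then takes values in a single coset of $\Z$, so it is periodic. By Lemma \ref{perdiff}, $h$ is periodic. Hence $\chi$ is trivial on some $A^n\Gamma$, and $\chi=\chi\circ A^n=1$. So $h$ is integer-valued. The converse inclusion is clear.
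\end{proof}

\section{The description of all diagonal automorphisms}
It remains to find a free parameter for $\cZ$. We shall compare a function $h$ with a dilated interpolation of itself. This is the device of a stationary subdivision scheme that contracts differences \cite{CDM}, and the next lemma provides the scheme we need.

\begin{lemma}\label{interp}
There are a constant $\kappa<1/\rho$ and a compactly supported Lipschitz function $\psi\ge0$ on $\R^r$, with $\sum_{y\in\Gamma}\psi(t-y)=1$, such that
\[
\widetilde h(t)=\sum_{y\in\Gamma}\psi(t-y)h(y)
\]
satisfies $\Lip(\widetilde h)\le\kappa\Lip(h)$ for every $h:\Gamma\to\R$.
\end{lemma}
\begin{proof}
If $r=1$, take $\psi(t)=\max(1-|t|,0)$. Then $\widetilde h$ is the piecewise linear interpolation and $\kappa=1$. We always make this choice in dimension one.

In general, let $\psi_0(t)=\prod_i\max(1-|t_i|,0)$, let $h_0$ be the corresponding interpolation, and put $L=\Lip(h)$. The value $h_0(t)$ is a convex combination of the values of $h$ at the vertices of a unit cube containing $t$. The partial derivatives of $h_0$ are convex combinations of values of the $\partial_{b_i}h$. Hence, with $C$ independent of $h$,
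\[
|h_0(t)-h_0(t')|\le L(|t-t'|+C),\qquad \Lip(h_0)\le CL .
\]
Let $\eta\ge0$ be smooth and compactly supported with integral $1$. Put $\eta_R=R^{-r}\eta(\cdot/R)$ and $\psi=\psi_0*\eta_R$. Then $\widetilde h=h_0*\eta_R$ satisfies the first inequality as well. For $|v|=1$, its second directional derivative $D_vh_0*D_v\eta_R$ is bounded by $C'L/R$. Taylor's formula along a segment of length $s$ gives
\[
|D_v\widetilde h|\le L\,(1+C/s+C's/R).
\]
It suffices to take $s=\sqrt R$ and $R$ large.
\end{proof}

Fix such a $\psi$ and put $\theta=\kappa\rho<1$. For any $h:\Gamma\to\R$ define
\[
Ph(x)=\widetilde h(A^{-1}x),\qquad x\in\Gamma .
\]
Then $P1=1$ and $\Lip(Ph)\le\theta\Lip(h)$. The formula $Ph(j+Ax)=\sum_m\psi(A^{-1}j-m)h(x+m)$ shows that $P$ preserves continuous functions and periodic functions. It also gives, for every $h$ and all $j,x\in\Gamma$,
\begin{equation}\label{key}
(h-Ph)(j+Ax)=\partial_jh(Ax)+\partial_Ah(x)-\sum_m\psi(A^{-1}j-m)\,\partial_mh(x).
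\end{equation}

\begin{proposition}\label{linear}
The map $W(\tau,h)=\tau+h-Ph$ is an isomorphism of Banach spaces from $\cZ$ onto $C(X,\R)$. Its inverse is given by
\[
\tau=\lim_{k\to\infty}P^kw(0),\qquad h=\sum_{k=0}^\infty\big(P^kw-P^kw(0)\big).
\]
\end{proposition}
\begin{proof}
Apply \eqref{key} to a finite set of representatives $j$ of $\Gamma/A\Gamma$. This shows that $W$ is a bounded map into $C(X,\R)$. If $W(\tau,h)=0$, then $\Lip(h)=\Lip(Ph)\le\theta\Lip(h)$. So $h$ is constant and $\tau=0$.

Now let $w\in C(X,\R)$. As $\Gamma$ is discrete, $\Lip(w)\le C\|w\|_\infty$, and therefore $\Lip(P^kw)\le C\theta^k\|w\|_\infty$. The series for $h$ thus converges pointwise, with $\Lip(h)\le C(1-\theta)^{-1}\|w\|_\infty$. The series $\partial_mh=\sum_k\partial_mP^kw$ converges uniformly, so the differences of $h$ are continuous.

Each value of $Ph$ involves only finitely many values of $h$. We may therefore telescope, and obtain $h-Ph=\lim_k(w-P^kw)$ pointwise. In particular $P^kw$ converges pointwise. Its limit has Lipschitz constant zero, so it is a constant $\tau$, and $w=\tau+h-Ph$. Finally, \eqref{key} with $j=0$ reads
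\[
\tau+\partial_Ah=w\circ A+\sum_m\psi(-m)\partial_mh .
\]
Hence $\partial_Ah$ is continuous and $\|(\tau,h)\|\le C'\|w\|_\infty$.
\end{proof}

For $w\in C(X,\R)$ we put $\alpha_w=\Exp(W^{-1}w)$. For a constant $\tau$ and for $u\in C(X,\R)$, the definition gives
\begin{equation}\label{trivial}
\alpha_\tau=\gamma_{\ee(\tau)},\qquad \alpha_{(1-P)u}=\Ad(\ee(u)).
\end{equation}
We can now prove the main result.

\begin{theorem}\label{main}
Let $A$ be an integer dilation matrix. Then $\Lambda=\Z+(1-P)C(X,\Z)$ is a discrete subgroup of $C(X,\R)$, and $(\chi,w)\mapsto\beta_\chi\circ\alpha_w$ induces an isomorphism of topological groups
\[
K_A\times\big(C(X,\R)/\Lambda\big)\;\cong\;\Aut_{\D_A}(\Q_A).
\]
Moreover, $\beta_\chi\circ\alpha_w$ is
\begin{enumerate}
\item inner if and only if $\chi=1$ and $w\in\Z+(1-P)C(X,\R)$;
\item localized if and only if $w=\tau+(1-P)u$ with $\tau\in\R$ and $u$ periodic.
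\end{enumerate}
\end{theorem}
\begin{proof}
By Propositions \ref{lift} and \ref{linear}, the map is a continuous surjective homomorphism with kernel $\{1\}\times\Lambda$. It is open, by the open mapping theorem for Polish groups. A nonzero integer-valued pair $(\tau,h)$ has either $|\tau|\ge1$ or $\|\partial_{b_i}h\|_\infty\ge1$ for some $i$. So $\Lambda$ is discrete.

The inner diagonal automorphisms are the maps $\Ad(\ee(u))$ with $u\in C(X,\R)$. The first assertion thus follows from \eqref{trivial} and the description of the kernel.

For the second, let $w=W(\tau,h)$ and suppose that $\beta_\chi\circ\alpha_w$ is localized. Then $\ee(\partial_mh)$ is periodic. So the continuous function $\partial_mh$ takes values in finitely many cosets of $\Z$, and is periodic. By Lemma \ref{perdiff}, $h$ is periodic. The converse follows from \eqref{trivial}.
\end{proof}

For $\Q_2$ everything is explicit. Write $\partial=\partial_1$, so that $\partial w=U^*wU-w$. We have
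\[
Pw(2x)=w(x),\qquad Pw(2x+1)=\tfrac12\big(w(x)+w(x+1)\big),
\]
which is the operator of the Introduction. For self-adjoint $w\in\D_2$ put
\[
c_w=\sum_{k=0}^\infty2^{-k}\varphi^k(\partial w),\qquad
\delta_w=w+\tfrac12S_1c_wS_1^* .
\]

\begin{corollary}\label{Q2}
The elements of $\Aut_{\D_2}(\Q_2)$ are exactly the automorphisms
\[
\alpha_w(S_2)=\ee(w)S_2,\qquad\alpha_w(U)=U\ee(c_w),\qquad w=w^*\in\D_2 ,
\]
and $\alpha_w=\alpha_{w'}$ if and only if $w-w'\in\Z+(1-P)C(\Z_2,\Z)$. A unitary $d\in\D_2$ is extendible if and only if $d=\ee(\delta_w)$ for some self-adjoint $w\in\D_2$.
\end{corollary}
\begin{proof}
Let $w=W(\tau,h)$. Since $\partial Pf=\frac12\varphi(\partial f)$, Proposition \ref{linear} gives $\partial h=c_w$. Evaluating $w=\tau+h-Ph$ at even and odd integers then gives
\begin{equation}\label{delta}
\delta_w=\tau+h-h\circ\sigma .
\end{equation}
Hence $\alpha_w(U)=U\ee(c_w)$ and $\alpha_w(S_i)=\ee(\delta_w)S_i$ for $i=1,2$. Also $\ee(\delta_w)S_2=\ee(w)S_2$. Now apply Theorem \ref{main}.
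\end{proof}

\section{Outer classes and invariant measures}
Theorem \ref{main} identifies the image of $\Aut_{\D_A}(\Q_A)$ in $\Out(\Q_A)$ with
\[
K_A\times\T\times V,\qquad V=C(X,\R)\big/\big(\R+(1-P)C(X,\R)\big),
\]
where $\T$ is the gauge group. For $\Q_2$, the question of \cite{ACR2} was whether $V=0$, and \cite{OY} shows that $V\neq0$. We now compute the largest Hausdorff quotient of $V$.

Let $\M$ be the simplex of Borel probability measures on $\R^r/\Gamma$ invariant under $t\mapsto At$. Let $\Aff(\M)$ be the Banach space of real continuous affine functions on it. The map $t\mapsto At$ has the specification property, so the measures carried by periodic orbits are dense in $\M$ \cite{Sig}. Thus $\M$ is the Poulsen simplex, the unique nontrivial metrizable simplex with dense extreme points \cite{LOS}.

Let $\B_k$ be the space of real continuous functions on $\R^r$ invariant under $A^k\Gamma$, and let $\B$ be the uniform closure of $\bigcup_k\B_k$. The Lipschitz elements form a dense subspace $\B_{\rm Lip}$. The map $TF=F\circ A$ is an isometric automorphism of $\B$, with $T\B_{k+1}=\B_k$ and $\Lip(T^{-1}F)\le\rho\Lip(F)$. We use the letter $T$ for unbounded functions too. Elements of $\B$ restrict to continuous functions on $\Gamma$, and $\widetilde u\in\B$ for $u\in C(X,\R)$.

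For a function on $\Gamma$ or on $\R^r$, put
\[
\var_k(F)=\sup_{t}\,\sup_{m\in A^k\Gamma}|F(t+m)-F(t)|.
\]
If $F$ is bounded and Lipschitz on $\R^r$, then $F_k(t)=\sum_{y\in\Gamma}\psi(A^{-k}t-y)F(t-A^ky)$ satisfies
\begin{equation}\label{periodize}
F_k\in\B_k,\qquad\|F-F_k\|_\infty\le\var_k(F),\qquad\Lip(F_k)\le\Lip(F)+C\|F\|_\infty ,
\end{equation}
with $C$ independent of $k$. In particular $F\in\B$ if $\var_k(F)\to0$.

Each $\mu\in\M$ extends to a $T$-invariant functional of norm one on $\B$, by $\mu(F)=\mu(T^kF)$ for $F\in\B_k$. We put $\widehat F(\mu)=\mu(F)$. Apart from the Lipschitz refinement, the next lemma is standard in the thermodynamic formalism; see \cite{IP}.

\begin{lemma}\label{affine}
The contraction $F\mapsto\widehat F$ from $\B$ to $\Aff(\M)$ has kernel $\overline{(T-1)\B}$. It maps $\B_{\rm Lip}$ onto $\Aff(\M)$.
\end{lemma}
\begin{proof}
The map vanishes on $(T-1)\B$. For $F\in\B_0$, the averages $\frac1N\sum_{n<N}T^nF$ differ from $F$ by elements of $(T-1)\B$. The upper limit of their norms is at most $\|\widehat F\|$, because weak limits of empirical measures are invariant. So $\|\widehat F\|=\operatorname{dist}(F,(T-1)\B)$. This equality passes to $\B_k$, since $F-T^kF\in(T-1)\B$, and then to $\B$ by continuity. It gives the kernel and shows that the range is closed. The range contains the constants and separates the points of $\M$. Every bounded functional on $\Aff(\M)$ is a linear combination of two evaluations, so the range is dense, and hence is all of $\Aff(\M)$.

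Given $F\in\B$, write $F=\sum_kG_k$ with $G_k\in\B_{\rm Lip}$ and $\sum_k\|G_k\|_\infty<\infty$. Choose $n_k$ with $\Lip(T^{-n_k}G_k)\le2^{-k}$. Then $\sum_kT^{-n_k}G_k$ lies in $\B_{\rm Lip}$ and has the same image as $F$.
\end{proof}

For $(\tau,h)\in\cZ$ put $J(\tau,h)=\tau+T\widetilde h-\widetilde h$. This function is Lipschitz. For $x\in\Gamma$ and $t\in[0,1]^r$ we have
\begin{equation}\label{J}
J(\tau,h)(x+t)=\tau+\partial_Ah(x)+\sum_m\big[\psi(At-m)\partial_mh(Ax)-\psi(t-m)\partial_mh(x)\big],
\end{equation}
where $m$ ranges over a fixed finite set. Hence $J$ maps $\cZ$ into $\B_{\rm Lip}$ and is bounded for the supremum norm. Define
\[
\Omega(\zeta)=\widehat{J\zeta}\quad(\zeta\in\cZ),\qquad \cN=\{(0,u):u\in C(X,\R)\}\subset\cZ .
\]

\begin{proposition}\label{Omega}
The bounded operator $\Omega:\cZ\to\Aff(\M)$ is surjective and has kernel $\overline\cN$.
\end{proposition}
\begin{proof}
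Since $J(0,u)=(T-1)\widetilde u$, the operator $\Omega$ vanishes on $\overline\cN$. For $F\in\B_{\rm Lip}$ set
\[
G_F(t)=\sum_{n\ge1}\big(F(A^{-n}t)-F(0)\big),\qquad IF=(F(0),G_F|_\Gamma).
\]
We have $F=F(0)+(T-1)G_F$, and the series for $\partial_mG_F$ converges uniformly. Therefore $IF\in\cZ$ and
\begin{equation}\label{Ibound}
\|IF\|\le\|F\|_\infty+\tfrac{\rho}{1-\rho}\Lip(F).
\end{equation}

Let $g=G_F|_\Gamma$. Then $JIF-F=(T-1)(\widetilde g-G_F)$, and
\[
\widetilde g-G_F=\sum_{n\ge1}\Big[\big((T^{-n}F)|_\Gamma\big)^{\sim}-T^{-n}F\Big].
\]
The $n$th term lies in $\B$ and has norm at most $C\rho^n\Lip(F)$, because $\psi$ has compact support. So $\widetilde g-G_F\in\B$ and $\Omega(IF)=\widehat F$. By Lemma \ref{affine}, $\Omega$ is onto.

Telescoping gives $I((T-1)u)=(0,u|_\Gamma)\in\cN$ for $u\in\B_{\rm Lip}$. It also gives $IJ(\tau,h)=(\tau,\widetilde h|_\Gamma)$. As $\widetilde h|_\Gamma-h=\sum_m\psi(-m)\partial_mh$ is continuous, $IJ\zeta-\zeta\in\cN$ for every $\zeta\in\cZ$.

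Now let $\Omega(\zeta)=0$ and $\varepsilon>0$. By Lemma \ref{affine} there is $u\in\B_{\rm Lip}$ such that $F=J\zeta-(T-1)u$ has norm less than $\varepsilon$. For large $n$, the function $F'=T^{-n}F$ also has $\Lip(F')<\varepsilon$. Since $F'-F\in(T-1)\B_{\rm Lip}$, we get $\zeta-IF'\in\cN$. By \eqref{Ibound}, $\|IF'\|\le\varepsilon/(1-\rho)$. Hence $\zeta\in\overline\cN$.
\end{proof}

Let $\mathrm{Inn}$ and $\mathrm{Loc}$ denote the subgroups of inner and of localized elements of $\Aut_{\D_A}(\Q_A)$.

\begin{theorem}\label{outer}
The operator $\Omega$ induces isomorphisms of topological groups
\[
\Aut_{\D_A}(\Q_A)/\overline{\mathrm{Inn}}\cong K_A\times\big(\Aff(\M)/\Z\big),\qquad
\Aut_{\D_A}(\Q_A)/\overline{\mathrm{Loc}}\cong\Aff(\M)/\R .
\]
The second quotient is an infinite-dimensional Banach space whose isomorphism class does not depend on $A$. The subgroup $\mathrm{Inn}$ is not closed.
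\end{theorem}
\begin{proof}
The surjection from $K_A\times\cZ$ is continuous and open, so preimages commute with closures. Identify $\tau\in\R$ with $(\tau,0)$, so that $\Omega(\tau)=\tau$. By Theorem \ref{main}, the preimage of $\mathrm{Inn}$ is $\{1\}\times(\Z+\cN)$. Its closure is $\{1\}\times\Omega^{-1}(\Z)$. Periodic functions are dense in $C(X,\R)$, so the preimage of $\mathrm{Loc}$ has closure $K_A\times\Omega^{-1}(\R)$. Both isomorphisms now follow from Proposition \ref{Omega} and the open mapping theorem. The next assertion holds because $\M$ is the Poulsen simplex.

If $\mathrm{Inn}$ were closed, then $\cN$ would be closed. The map $u\mapsto(0,u)$ would then be bounded below on $C(X,\R)/\R$. Choose $\xi\in\Z^r\setminus A^{t}\Z^r$ and put
\[
u_N(x)=\frac1N\sum_{n=1}^N\cos\big(2\pi\,\xi\cdot A^{-n}x\big).
\]
Each summand is the real part of a nontrivial character of $X$. So $u_N$ has Haar mean zero, while $u_N(0)=1$. On the other hand, $\Lip(u_N)$ and $\|\partial_Au_N\|_\infty$ are $O(1/N)$. This is a contradiction.
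\end{proof}

The invariant $\Omega$ can be read off at periodic points, and in particular does not depend on $\psi$. For $k\ge1$ and $m\in\Gamma$, the map $g(x)=A^kx+m$ has the fixed point $x_g=\sum_{j\ge0}A^{jk}m$ in $X$. The point $t_g=(A^k-1)^{-1}m$ is periodic in $\R^r/\Gamma$, and all periodic points arise in this way. Let $\mu_g\in\M$ be the measure on its orbit.

\begin{proposition}\label{periodic}
For $(\tau,h)\in\cZ$, the function $h\circ g-h$ is continuous, and
\[
\Omega(\tau,h)(\mu_g)=\tau+\tfrac1k\,(h\circ g-h)(x_g).
\]
\end{proposition}
\begin{proof}
Continuity follows from $h\circ g-h=(\partial_mh)\circ A^k+\sum_{i<k}(\partial_Ah)\circ A^i$. Both sides of the formula are bounded linear functionals on $\cZ$ that vanish on $\cN$. The functions $\Omega(If)=\widehat f$, with $f\in\B_0$ Lipschitz, are dense in $\Aff(\M)$. By Proposition \ref{Omega} it therefore suffices to treat $(\tau,h)=If$. In that case
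\[
k\tau+h(gx)-h(x)=\lim_{N\to\infty}\Big[\sum_{n=1}^{Nk}f(A^{-n}gx)-\sum_{n=1}^{(N-1)k}f(A^{-n}x)\Big].
\]
The limit is uniform in $x\in\Gamma$, since $A^{-n-k}gx=A^{-n}x+A^{-n-k}m$. The maps $x\mapsto A^{-n}x\in\R^r/\Gamma$ are periodic, so we may evaluate at $x_g$. There the bracket equals $\sum_{i<k}f(A^iA^{-Nk}x_g)$. Finally, $A^{-Nk}x_g=\sum_{j=1}^NA^{-jk}m$ in $\R^r/\Gamma$, and this tends to $t_g$.
\end{proof}

\begin{corollary}
The automorphism $\alpha_w$ of $\Q_2$ is a limit of localized diagonal automorphisms if and only if $\delta_w$ has the same average on all periodic orbits of $\sigma$. It is a limit of inner diagonal automorphisms if and only if, in addition, this average is an integer.
\end{corollary}
\begin{proof}
For $0\le m<2^k$, the points $x_g$ and $t_g$ run over all periodic points of $\sigma$ and of the doubling map. By \eqref{delta}, the right-hand side in Proposition \ref{periodic} is the average of $\delta_w$ on the orbit of $x_g$. Now use Theorem \ref{outer} and the density of periodic measures.
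\end{proof}

For example, if $w=sS_1S_1^*$, the average is $0$ at the fixed points and $2s/3$ on the orbit of period two. So for $s\ne0$ the automorphism $\alpha_w$ cannot be approximated by products of gauge and inner diagonal automorphisms.

\section{H\"older diagonal automorphisms}
A function $u$ on $\Gamma$ is \emph{H\"older} if $\var_k(u)=O(q^k)$ for some $q<1$. We call a diagonal automorphism $\alpha$ H\"older if $S^*\alpha(S)$ and all $U_m^*\alpha(U_m)$ are. In this class the outer classes can be described on the torus without taking closures.

For a H\"older continuous $f:\R^r/\Gamma\to\T$ define
\[
H_f(t)=\prod_{n\ge1}\frac{f(A^{-n}t)}{f(0)},\qquad t\in\R^r .
\]
The product converges locally uniformly, and $H_f(At)=H_f(t)f(t)/f(0)$. For $x,m\in\Gamma$, the $n$th factor of $H_f(x+m)/H_f(x)$ is $A^n\Gamma$-periodic in $x$. It tends to $1$ exponentially fast, uniformly in $x$. Hence
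\[
\Theta_f=\gamma_{f(0)}\circ\Ad(H_f|_\Gamma)
\]
is a H\"older diagonal automorphism, with $\Theta_f(S)=f(0)S$. The map $f\mapsto\Theta_f$ is a homomorphism, and constant functions give the gauge automorphisms. The proof below adapts Sinai's reduction of two-sided potentials to one-sided ones \cite{Sinai}.

\begin{theorem}\label{holder}
Every H\"older diagonal automorphism of $\Q_A$ is of the form $\Ad(u)\circ\Theta_f$, with $u\in\U(\D_A)$ and $f:\R^r/\Gamma\to\T$ both H\"older. The two factors are uniquely determined. Moreover, $\Theta_f=\Theta_{f'}$ if and only if $f/f'=(g\circ A)/g$ for some continuous $g:\R^r/\Gamma\to\T$.
\end{theorem}
\begin{proof}
Write the automorphism as $\beta_\chi\circ\Exp(\tau,h)$, and write $\chi=\ee(\ell)$ with $\ell$ linear. The function $f_1=\ee(\ell\circ(A-1))$ is $\Gamma$-periodic and $H_{f_1}=\ee(\ell)$. So $\beta_\chi=\Theta_{f_1}$, and it remains to factor $\Exp(\tau,h)$.

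A continuous logarithm of a H\"older function is H\"older, so $\partial_mh$ and $\partial_Ah$ are H\"older. By \eqref{J}, $F=J(\tau,h)$ satisfies $\var_k(F)=O(q^k)$ for some $q<1$. With $F_k$ as in \eqref{periodize}, put $G_0=F_0$ and $G_k=F_k-F_{k-1}$. Then $G_k\in\B_k$, $\|G_k\|_\infty=O(q^k)$ and $\Lip(G_k)=O(1)$. Define
\[
f_0=\sum_{k\ge0}T^kG_k\in\B_0,\qquad u_0=\sum_{k\ge1}\sum_{j=0}^{k-1}T^jG_k\in\B .
\]
For all sufficiently small $a>0$,
\[
|f_0(t)-f_0(t')|\le C\sum_k\min\big(q^k,\|A\|^k|t-t'|\big)\le C'|t-t'|^a .
\]
Also $\var_k(u_0)\le2\sum_{l>k}l\|G_l\|_\infty$, so $u_0|_\Gamma$ is H\"older. By construction,
\[
f_0=F+(T-1)u_0=\tau+(T-1)(\widetilde h+u_0).
\]
Thus $f_0(0)=\tau$, and by telescoping $H_{\ee(f_0)}$ is a constant multiple of $\ee(\widetilde h+u_0)$. The function $u_1=h-(\widetilde h+u_0)|_\Gamma$ is H\"older, and $\Exp(\tau,h)=\Ad(\ee(u_1))\circ\Theta_{\ee(f_0)}$.

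For uniqueness, suppose that $\Ad(u)=\Theta_f$ with $u\in\U(\D_A)$. Comparing the images of $S$ gives $u(Ax)=f(0)u(x)$. Hence $f(0)=1$ and $u(x)=\lim_ku(A^kx)=u(0)$. So both automorphisms are trivial.

It remains to find the kernel of $f\mapsto\Theta_f$. By Lemma \ref{impl}, $\Theta_f$ is trivial if and only if $f(0)=1$ and $H_f=1$ on $\Gamma$. This holds for $f=(g\circ A)/g$, because then $H_f=g/g(0)$. Conversely, suppose that it holds. For $x\in\Gamma$ and $t\in[0,1]^r$,
\[
H_f(x+t)=\frac{H_f(x+t)}{H_f(x)}=\prod_{n\ge1}\frac{f(A^{-n}(x+t))}{f(A^{-n}x)} .
\]
The product converges uniformly in $(x,t)$, and its first $k$ factors are $A^k\Gamma$-periodic in $x$. So $\var_k(H_f)\to0$. For $m\in\Gamma$ and $t\in\R^r$, the periodicity of $f$ gives
\[
\frac{H_f(t+m)}{H_f(t)}=\frac{H_f(A^kt+A^km)}{H_f(A^kt)}\longrightarrow1 .
\]
Hence $H_f$ descends to a function $g$ on the torus, and $f=(g\circ A)/g$.
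\end{proof}

\section{Further results on extendible unitaries}
We end with some questions on $\Q_2$ raised in \cite{ACR2}. It is shown there that no nontrivial localized diagonal automorphism fixes $S_2$, whereas the example of \cite{OY} does fix $S_2$. The whole subgroup is as follows.

\begin{proposition}\label{fixS}
The map $w\mapsto\alpha_w$ is an isomorphism from the additive group $\{w=w^*\in\D_2:wS_2=0\}$ onto $\{\alpha\in\Aut_{\D_2}(\Q_2):\alpha(S_2)=S_2\}$. All nontrivial elements of this group are outer.
\end{proposition}
\begin{proof}
If $wS_2=0$, then $\alpha_w$ fixes $S_2$. Conversely, if $\alpha_w(S_2)=S_2$, then $n(x)=w(2x)$ is integer-valued and periodic. The sum $u(x)=\sum_{k\ge0}(n(0)-n(2^kx))$ is finite and defines an element of $C(\Z_2,\Z)$. It satisfies
\[
(1-P)u(2x)=u(2x)-u(x)=n(x)-n(0).
\]
So $w-n(0)-(1-P)u$ vanishes on the even integers and gives the same automorphism.

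Finally, let $wS_2=0$ and let $\alpha_w$ be inner. Then $w=\tau+(1-P)u$ with $\tau\in\Z$ and $u$ continuous, and $\tau+u(2x)-u(x)=0$. This forces $\tau=0$ and $u$ constant, so $w=0$.
\end{proof}

For the remaining statements we use the following observation. Suppose that $\delta,c\in C(\Z_2,\R)$ satisfy
\begin{equation}\label{pair}
c(2x)=\partial\delta(2x),\qquad c(2x+1)=\partial\delta(2x+1)+c(x).
\end{equation}
Then $w=\delta-\frac12S_1cS_1^*$ has $\partial w=c-\frac12\varphi(c)$. Hence $c=c_w$ and $\delta=\delta_w$, and $\ee(\delta)$ is extendible.

The last section of \cite{ACR2} considers extendible $d$ with $dS_2=S_2$ and $dS_1^k=S_1^k$, and proves that $d=1$ when $k=2$. This rigidity holds for no larger $k$.

\begin{proposition}
The group of extendible $d$ such that $dS_2=S_2$ and $dS_1^3=S_1^3$ contains a copy of $C(\Z_2,\R)$.
\end{proposition}
\begin{proof}
Let $v\in C(\Z_2,\R)$. By the contraction principle there is a unique continuous $g$ with
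\[
g(2y)=\tfrac12g(y)+v(y),\qquad g(4y+1)=\tfrac12g(y)-v(y),\qquad g(4y+3)=0 .
\]
Put $\delta(2x)=0$ and $\delta(2x+1)=g(x)$. Put $c(2x)=g(x)$ and $c(2x+1)=g(2x+1)$. The first equation in \eqref{pair} is clear. The second reads $g(2x+1)=c(x)-g(x)$. For odd $x$ both sides vanish, and for $x=2y$ it is the identity $g(4y+1)=g(y)-g(2y)$.

So $\delta=\delta_w$ with $wS_2=0$. Moreover $\delta$ vanishes on $7+8\Z_2$, which is the support of $S_1^3S_1^{*3}$. The map $v\mapsto w$ is linear and injective. By Proposition \ref{fixS} and uniqueness of extensions, $v\mapsto\ee(\delta)$ is injective.
\end{proof}

Every extendible $d$ satisfies $d(0)=d(-1)$ \cite[Section 4]{ACR2}. We show that no stronger norm-closed necessary condition exists. We also settle the question of the continuity of $d\mapsto\check d$, which is raised in \cite[Sections 3 and 5]{ACR2}.

\begin{proposition}
The norm closure of the set of extendible unitaries is $\{d\in\U(\D_2):d(0)=d(-1)\}$. The homomorphism $d\mapsto\check d$ is not norm continuous.
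\end{proposition}
\begin{proof}
Every point of $\Z_2\setminus\{-1\}$ can be written uniquely as $x_j(y)=2^j(2y+1)-1$, with $j\ge0$ and $y\in\Z_2$. Note that $x_0(y)=2y$ and $x_{j+1}(y)=2x_j(y)+1$. If $\delta$ is continuous and $\partial\delta$ vanishes near $-1$, then
\[
L\delta(y)=\sum_{j\ge0}\partial\delta(x_j(y))
\]
is a finite sum. If also $L\delta=0$, define $c(x_j(y))=\sum_{i\le j}\partial\delta(x_i(y))$ and $c(-1)=0$. This function vanishes near $-1$, so it is continuous. It solves \eqref{pair}, and $\ee(\delta)$ is extendible.

A unitary with $d(0)=d(-1)$ is a limit of unitaries $\ee(\delta)$ with $\delta$ periodic and $\delta(0)=\delta(-1)$. Fix such a $\delta$ and let $N\ge2$. For $v\in C(\Z_2,\R)$, put $\varepsilon_v(2^j(2y+1))=v(y)/N$ when $1\le j\le N$, and $\varepsilon_v=0$ elsewhere. Then $L\varepsilon_v(y)=v(y)-\varepsilon_v(2y)$, so the operator $v\mapsto L\varepsilon_v$ is within $1/N$ of the identity. We can therefore solve $L\varepsilon_v=-L\delta$ with $\|v\|_\infty\le2\|L\delta\|_\infty$. The unitary $\ee(\delta+\varepsilon_v)$ is extendible, and $\|\varepsilon_v\|_\infty\le2\|L\delta\|_\infty/N$. Letting $N\to\infty$ proves the first claim.

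For the second, put $u_N=\frac1{2N}\sum_{j<N}\varphi^j(S_1S_1^*)$. The automorphism $\Ad(\ee(u_N))$ extends $\lambda_{d_N}$, where $d_N=\ee(u_N-\varphi(u_N))$ tends to $1$ in norm. However, $\check d_N(0)=\ee(u_N(0)-u_N(-1))=-1$ for every $N$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ACR1} V. Aiello, R. Conti, S. Rossi, \emph{A look at the inner structure of the $2$-adic ring $C^*$-algebra and its automorphism groups}, Publ. Res. Inst. Math. Sci. 54 (2018), 45--87.
\bibitem{ACR2} V. Aiello, R. Conti, S. Rossi, \emph{Diagonal automorphisms of the $2$-adic ring $C^*$-algebra}, Q. J. Math. 69 (2018), 815--833; arXiv:1701.04033.
\bibitem{CDM} A. S. Cavaretta, W. Dahmen, C. A. Micchelli, \emph{Stationary subdivision}, Mem. Amer. Math. Soc. 93 (1991), no. 453.
\bibitem{Cuntz} J. Cuntz, \emph{Automorphisms of certain simple $C^*$-algebras}, in: Quantum Fields -- Algebras, Processes, Springer, 1980, 187--196.
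\bibitem{EHR} R. Exel, A. an Huef, I. Raeburn, \emph{Purely infinite simple $C^*$-algebras associated to integer dilation matrices}, Indiana Univ. Math. J. 60 (2011), 1033--1058.
\bibitem{IP} R. B. Israel, R. R. Phelps, \emph{Some convexity questions arising in statistical mechanics}, Math. Scand. 54 (1984), 133--156.
\bibitem{LRR} M. Laca, I. Raeburn, J. Ramagge, \emph{Phase transition on Exel crossed products associated to dilation matrices}, J. Funct. Anal. 261 (2011), 3633--3664.
\bibitem{LL} N. S. Larsen, X. Li, \emph{The $2$-adic ring $C^*$-algebra of the integers and its representations}, J. Funct. Anal. 262 (2012), 1392--1426.
\bibitem{LOS} J. Lindenstrauss, G. Olsen, Y. Sternfeld, \emph{The Poulsen simplex}, Ann. Inst. Fourier 28 (1978), 91--114.
\bibitem{Nek} V. Nekrashevych, \emph{Hyperbolic groupoids: metric and measure}, Groups Geom. Dyn. 8 (2014), 883--932; arXiv:1109.4338.
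\bibitem{OY} D. Oyetunbi, D. Yang, \emph{Endomorphisms of the $2$-adic ring $C^*$-algebra and its Weyl group}, preprint (2026), arXiv:2607.26172.
\bibitem{Ren} J. Renault, \emph{A Groupoid Approach to $C^*$-Algebras}, Lecture Notes in Math. 793, Springer, 1980.
\bibitem{Sig} K. Sigmund, \emph{On dynamical systems with the specification property}, Trans. Amer. Math. Soc. 190 (1974), 285--299.
\bibitem{Sinai} Ya. G. Sinai, \emph{Gibbs measures in ergodic theory}, Russian Math. Surveys 27 (1972), no. 4, 21--69.
\end{thebibliography}

\end{document}
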